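# Electron focusing and exact limits on mass enhancement in rings and wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact results, valid at every magnetic field, are derived for the magnetoelectric subbands of rings and straight wires. A new sum rule shows that every subband of a convex channel is strictly convex. Its mass is less than $m(1+\omega_c^2/\omega_0^2)$, where $m\omega_0^2$ is the least curvature of the confinement. The bound is sharp, and it extends to the band bottoms of a ring with an explicit correction of second order in width over radius. In the lowest subband, no convex channel gives a larger mass than the square well of the same width. Every subband of a hard-wall ring has a single bottom, and hence a single focusing condition. The focusing energy, measured from that bottom, involves only the bare mass. The 50-fold enhancement inferred from peaks in GaAs/AlGaAs rings therefore cannot come from this focusing mechanism.

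---

In 1897, Larmor [1] found that a weak magnetic field acts on a charge in a central potential like a uniform rotation. Much later, cyclotron orbits were put to work in solids to focus electrons from one contact onto another [2]. Liu, Ismail, Lee, Hong and Washburn [3] carried the idea to small GaAs/AlGaAs rings. They assigned one magnetoresistance peak to each transverse mode, at the field where its cyclotron orbit fits the ring. From the peak positions they inferred the subband dispersion and a mass that grows about 50-fold by 0.5 T. Lacking a theory of the circular channel, they fitted a straight-channel formula, which is exact only for a parabolic well and otherwise requires low field and high subband index [4]. We will derive the focusing condition in the circular channel itself, prove that each mode of a hard-wall ring meets it once, and bound the mass of every subband without solving for the wave functions.

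Our model is a spinless electron of band mass $m$ in a perpendicular field $B>0$. Hard walls stand at $a$ and $b$, a distance $t=b-a$ apart, with a smooth potential $V$ between them. We set $\hbar=e=2m=1$, so that $\omega_c=2B$, and restore units in the results. The transverse problem is $-u''+Wu=Eu$ with $u(a)=u(b)=0$, where

$$W=(k-Bx)^2+V(x)\qquad\text{or}\qquad W=\Big(\frac lr-\frac{Br}{2}\Big)^2+V(r)-\frac1{4r^2}\tag{1}$$

for a straight channel or a ring ($a>0$), respectively. The angular momentum $l$ runs over the integers shifted by any Aharonov-Bohm flux, so we treat it as real. Subband $n$ has $n-1$ nodes, and $\langle\cdot\rangle$ is the average with the normalized density $u^2$.

We begin with the focusing condition. Reversing $l$ in (1) only adds a constant, which is Larmor's theorem in exact form:

$$E_n(-l)=E_n(l)+2Bl .\tag{2}$$

The mean angular velocity is $\partial E_n/\partial l=2l\langle r^{-2}\rangle-B$. It vanishes at a stationary point $l_0$ of the subband, so $l_0=Br_n^2/2$, where $r_n=\langle r^{-2}\rangle^{-1/2}$ lies between $a$ and $b$. An electron on a cyclotron orbit concentric with the ring has angular velocity $-\omega_c$. By (2), this occurs precisely at the mirror points $l=-l_0$. Measured from the band bottom, such a state has wave vector $2l_0/r_n=eBr_n/\hbar$, which is the value used in Ref. [3]. Its energy, however, is

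$$E_n(-l_0)=E_n(l_0)+\frac{(eBr_n)^2}{2m}\tag{3}$$

for every $V$, $n$ and $B$. The bare mass appears here, however flat the subband may be. The parabola fitted at the band bottom cannot be continued as far as the focusing state.

The rings of Ref. [3] have $a=0.70\ \mu$m and $m=0.067m_e$. Since $E_n(l_0)\ge\min V$, Eq. (3) puts a focusing state at 0.5 T at least 160 meV above the floor of the well. The Fermi energy quoted there is 19 meV at a gate voltage of 0.55 V, which allows such states only below about 0.17 T. Peaks at higher fields must have another origin.

The assignment of one peak to each mode requires that each subband have only one bottom. This is not evident in a ring, which has no symmetry between its two walls. For the square well ($V=0$) favored by Ref. [3], we will prove that *for all radii, all fields, all $n$ and all real $l$,*

$$E_n(l)<\max\{E_n(l-1),\,E_n(l+1)\}.\tag{4}$$

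Once the levels of a subband stop falling, they must therefore rise forever. Since $E_n\to\infty$ as $|l|\to\infty$, they fall strictly to a minimum, taken at one $l$ or at two adjacent ones, and then rise strictly. By (2), the level spacing on the counter-rotating side passes through $\hbar\omega_c$ exactly once.

To prove (4), fix $E=E_n(l)$ and put $s=Br^2/2$, $\delta=s\,d/ds$ and $\beta=l+E/B$. The radial function $R=r^{-1/2}u$ obeys

$$\delta^2R=PR,\qquad P=\tfrac14(l^2+s^2-2\beta s).\tag{5}$$

We have $\beta>|l|+1$, because $s^{|l|/2}e^{-s/2}$ is a nodeless solution at $\beta=|l|+1$. For any solution of (5), define

$$R_\pm=s^{-1/2}(\delta R\mp\Gamma R),\qquad \Gamma=\tfrac12(l+s).\tag{6}$$

Then $\delta R_\pm=\mp(\Gamma\pm\frac12)R_\pm-\frac12(\beta+l\pm1)s^{1/2}R$. A second differentiation shows that $R_\pm$ solves (5) with $l\pm1$ and $\beta\pm1$, that is, at the same energy. These are the guiding-center ladder operators. They spoil the wall conditions, so we will apply them to a complex solution and follow its phase.

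The squared amplitude of that solution is an integral of Nicholson type [5]. With $C=\cosh\tau$, $S=\sinh\tau$ and $z=s/S$, let

$$A(s)=\int_0^\infty e^{-\beta\tau}\,\frac GS\,d\tau,\qquad G=e^{Cz}K_{|l|}(z),\tag{7}$$

where $K$ is the modified Bessel function. The integrand is positive. It is $O(\tau^{-1/2})$ at the origin and decays exponentially at infinity, and the same holds for its $\delta$ derivatives. Bessel's equation gives

$$\delta^2G=Cz(2\delta+1)G+(l^2-s^2)G .\tag{8}$$

Applying $\delta$ once more,

$$[\delta^3-(l^2+s^2)\delta-s^2]\,G=Cz(\delta+1)(2\delta+1)G-s^2(2\delta+3)G .$$

At fixed $s$ we also have $S\,\partial_\tau(G/S)=sG-(C/S)(\delta+1)G$. The right side of the last display is thus $-S\,s(2\delta+1)\partial_\tau(G/S)$. We multiply by $e^{-\beta\tau}/S$ and integrate by parts. There is no boundary term, since $G/S=(\pi/2sS)^{1/2}[1+O(\tau)]$ and $2\delta+1$ annihilates $s^{-1/2}$. The result is

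$$\delta^3A=4P\,\delta A+2(\delta P)A .\tag{9}$$

The property of $A$ that we need is $\delta^2A>0$, and it suffices to prove $\delta^2G>0$ for each $\tau>0$. A standard representation of $K$ [6] gives, up to a positive constant,

$$G=z^{-1/2}e^{(C-1)z}I(z),\qquad I=\int_0^\infty e^{-\xi}\,\xi^{|l|-1/2}\Big(1+\frac{\xi}{2z}\Big)^{|l|-1/2}d\xi .$$

For $|l|\ge\frac12$, all three factors of $G$ are log-convex in $\ln z$, the second strictly, so $\delta^2G>0$. For $|l|<\frac12$, $I$ increases with $z$, so $(2\delta+1)G\ge2(C-1)zG$. Equation (8) then gives $\delta^2G\ge[(C-1)^2z^2+l^2]G>0$.

By (9), the quantity $4\kappa=2A\,\delta^2A-(\delta A)^2-4PA^2$ is constant. Equivalently, $\delta^2\sqrt A=(P+\kappa A^{-2})\sqrt A$. If $\kappa\le0$, Sturm comparison with the eigenfunction, which vanishes at both walls, would force a zero of $A$. Hence $\kappa>0$, and we rescale $A$ to make $\kappa=1$. Then $\Phi=\sqrt A\,e^{i\theta}$ with $\delta\theta=1/A$ solves (5) [7], and $\theta$ advances by exactly $n\pi$ from wall to wall. The ladder (6) turns $\Phi$ into

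$$\Phi_\pm=(sA)^{-1/2}e^{i\theta}(Y_\pm+i),\qquad Y_\pm=\tfrac12\delta A\mp\Gamma A .$$

The phase of $\Phi_\pm$ is $\theta_\pm=\theta+\operatorname{arccot}Y_\pm$, with the arccotangent in $(0,\pi)$. It is monotonic, because the Wronskian of $\Phi_\pm$ with its conjugate is constant. It increases, because its total advance exceeds $(n-1)\pi$.

The real solution at $l\pm1$ that vanishes on the inner wall is $|\Phi_\pm|\sin[\theta_\pm-\theta_\pm(a)]$. By the oscillation theorem, $E_n(l\pm1)\le E$ if and only if $\theta_\pm$ advances by at least $n\pi$. This happens if and only if $Y_\pm$ is no larger at the outer wall than at the inner one. It cannot happen for both signs, since $Y_++Y_-=\delta A$ increases strictly. This proves (4).

We turn now to the mass. The usual second-order perturbation series has terms of both signs for $n>1$, so we replace it by a different sum rule. Let $W(x,p)$ be smooth and convex in $x$, and let primes and dots denote $\partial_x$ and $\partial_p$. For any eigenstate put $Q=W-E$, so that $u''=Qu$, and define

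$$D=u'^2-Qu^2,\qquad v=\frac{u\dot u'-u'\dot u}{D}.$$

Since $D'=-W'u^2$ and $W'$ is nondecreasing, $D$ takes its least value at a wall, where it equals $u'^2>0$. Thus $v$ is smooth, even at the nodes of $u$, and it vanishes at both walls. The sum rule is

$$\ddot E=\big\langle \ddot W+2v\dot W'+v^2W''\big\rangle+2\int_a^bD\,v'^2\,dx .\tag{10}$$

To derive it, note that $(Dv)'=\dot Qu^2$. Away from the nodes let $y=-u'/u$ and $J=y'=y^2-Q=D/u^2$. Then $\dot y=-vJ$, so the operator $L=\partial_p+v\partial_x$ annihilates $y$. In other words, $v$ is the velocity of a point of fixed logarithmic derivative. It follows that $LJ=-LQ$, while the equations for $D'$ and $(Dv)'$ give $v'=LQ/J$. The acceleration $\alpha=Lv$ therefore satisfies

$$\alpha'=Lv'+v'^2=\frac{L^2Q}{J}+2v'^2,\qquad L^2Q=\ddot Q+2v\dot Q'+v^2Q''+\alpha Q' .$$

The term $\alpha Q'$ cancels when we form

$$(D\alpha)'=u^2\big(\ddot Q+2v\dot Q'+v^2Q''\big)+2Dv'^2 .$$

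Both sides are continuous, so this holds at the nodes as well. Because $v$ vanishes at the walls for every $p$, so does $\alpha$, and integration gives (10).

If $W''>0$, we may drop the last term of (10) and minimize the first over $v$ at each point. For every $n$,

$$\ddot E_n\ge\big\langle \ddot W-\dot W'^2/W''\big\rangle .\tag{11}$$

Equality would require $v'\equiv0$, hence $v\equiv0$, and so $\dot W'\equiv0$.

In a straight channel, $p=k$ and $m/m^*=\ddot E_n/2$. Here $\ddot W=2$, $\dot W'=-2B$ and $W''=2B^2+V''$. Writing $V''(x)=m\omega(x)^2$, we find that *for any convex confinement, in every subband and at every $k$ and $B$,*

$$\frac m{m^*}>\Big\langle\frac{\omega(x)^2}{\omega(x)^2+\omega_c^2}\Big\rangle\ \ge\ \gamma\equiv\frac{\omega_0^2}{\omega_0^2+\omega_c^2},\tag{12}$$

where $\omega_0=\min\omega(x)$. Every subband is thus strictly convex, even in a square well, and has at most two Fermi points. The bound is sharp for each $n$, since a parabola attains it as the walls recede. Convexity of $E_n-\gamma\hbar^2k^2/2m$ survives limits, so the bound $m/m^*\ge\gamma$ also covers kinked and unbounded convex wells. A mass of $50m$ at 0.5 T in GaAs is possible in such a channel only if $\hbar\omega(x)$ falls to about 0.12 meV or less somewhere.

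In a ring, we define the mass at a stationary point by $\partial^2E_n/\partial l^2=\hbar^2/m^*r_n^2$. By (2), the focusing state has the same curvature. Suppose that $V-\hbar^2/8mr^2$ has second derivative at least $m\omega_0^2\ge0$, and let $\epsilon=(b^2-a^2)/2ab$, which is close to the width divided by the radius. Then *at every stationary point of every subband,*

$$\frac m{m^*}\ \ge\ \gamma\Big(1-\frac94\epsilon^2\Big)-\epsilon^3 .\tag{13}$$

When the right side is positive, all stationary points are strict minima, so these rings too have one bottom and one focusing state per mode.

To see this, put $\sigma=r_n^2/r^2$, so that $\langle\sigma\rangle=1$, and $c=1+4\omega_0^2/\omega_c^2$, so that $\gamma=(c-1)/(c+3)$. At $l=Br_n^2/2$ we have $\ddot W=2/r^2$, $\dot W'^2=4B^2\sigma^2/r^2$ and $W''\ge B^2(c+3\sigma^2)/2$. Equation (11) gives

$$\frac m{m^*}\ge1-4\Big\langle\frac{\sigma^3}{c+3\sigma^2}\Big\rangle .$$

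We subtract the tangent at $\sigma=1$ by means of the identity

$$\frac{\sigma^3}{c+3\sigma^2}=\frac1{c+3}+\frac{3(c+1)}{(c+3)^2}(\sigma-1)+\frac{c\,(\sigma-1)^2\,[(c-1)(\sigma+2)+2(1-\sigma)]}{(c+3)^2(c+3\sigma^2)} .$$

The linear term averages to zero. Since $c\ge1$ and $1-\sigma\le1-a^2/b^2\le2\epsilon$,

$$\frac{4c(\sigma+2)}{(c+3)(c+3\sigma^2)}\le\frac{4(\sigma+2)}{4+3\sigma^2}\le\frac94,\qquad \frac{8c(1-\sigma)}{(c+3)^2(c+3\sigma^2)}\le\epsilon .$$

Hence $m/m^*\ge\gamma-(9\gamma/4+\epsilon)\langle(\sigma-1)^2\rangle$. Finally, $\sigma$ has mean 1 and ranges between limits $\sigma_\pm$ whose ratio is $b^2/a^2$. Its variance is therefore at most $(1-\sigma_-)(\sigma_+-1)\le\epsilon^2$, and (13) follows.

For a straight channel with a flat bottom, $\gamma=0$ and (12) gives no numerical ceiling. In the lowest subband the width supplies one. Center the channel at $x=0$, and let $M$ be the mass at $k=0$ in the lowest subband of $V_0=m\omega_0^2x^2/2$ between the same walls. Then *for every $V$ with $V''\ge m\omega_0^2\ge0$, and all $k$ and $B$,*

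$$m_1^*(k,B)\le M .\tag{14}$$

Equality holds for $V=V_0$ and $k=0$. Taking $\omega_0=0$, the square well is the heaviest convex channel of its width.

For the proof, let $E(F)$ be the ground-state energy in the potential $B^2x^2+V-Fx$, and let dots now denote $\partial_F$. The polarizability is $\chi=-\ddot E>0$, and $m/m_1^*=1-2B^2\chi$ at $F=2Bk$. This is positive by (12), so we need only bound $\chi$. Put $g=\dot u/u$, $h=\ddot u/u$ and $\bar x=\langle x\rangle$. Differentiating the wave equation gives, for any constant $\mu$,

$$(u^2g')'=-(x-\bar x)u^2,\qquad [u^2(h'+\mu g')]'=[\chi-(2g+\mu)(x-\bar x)]\,u^2 .\tag{15}$$

Both $u^2g'$ and $u^2h'$ vanish at the walls, so the first equation shows that $g'>0$ inside.

The product $(2g+\mu)(x-\bar x)$ of two increasing functions decreases while both are negative, is nonpositive while their signs differ, and increases once both are positive. The right side of the second equation is thus positive on one interval and negative outside it. Consequently $h'+\mu g'$ is negative to the left of some point, possibly a wall, and positive to its right. As $\mu$ is arbitrary, $h'/g'$ increases, so $h$ is a convex function of $g$. Therefore

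$$Z=\partial_F^2(u^2)=2u^2(h+g^2)$$

is negative on one interval and positive outside it. Normalization gives $\int Z=0$, and $\dot\chi=\int xZ$.

Now take $V=V_0+\lambda f$ with $f$ convex and $0\le\lambda\le1$. The oscillator-strength sum rule gives $\chi\le2/\Delta^2$, where $\Delta$ is the gap above the ground state. The potential differs from $-Fx$ by a bounded amount, so $\Delta$ grows like $|F|^{2/3}$. The maximum of $\chi$ over $F$ is thus attained in a bounded range, uniformly in $\lambda$.

At any maximizer, $\int Z=\int xZ=0$. Then $Z$ changes sign at two interior points, since a single change at $x_1$ would give $\int(x-x_1)Z\ne0$. Let $f_1$ be the chord of $f$ through those two points. Convexity gives $(f-f_1)Z\ge0$, and so

$$\frac{\partial\chi}{\partial\lambda}=-\int fZ\,dx=-\int(f-f_1)Z\,dx\le0 .$$

The right derivative of $\max_F\chi$ with respect to $\lambda$ is the largest of these values over the maximizers. Hence $\max_F\chi$ is no larger for $V$ than for $V_0$.

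It remains to locate the maximum for $V_0$. We use the Griffiths-Hurst-Sherman inequality of Ellis, Monroe and Newman [8]. It states that a finite system of real spins with ferromagnetic pair couplings has a magnetization concave in a nonnegative uniform field, provided the single-spin potential is even, continuously differentiable and confining, with a derivative convex on $[0,\infty)$. The discretized imaginary-time path integral for $B^2x^2+V_0+N[\max(|x|-t/2,0)]^2$ is such a system. Concavity of $\bar x(F)$ for $F\ge0$ survives the limits of zero time step, infinite time and $N\to\infty$. So $\chi=\partial_F\bar x$, which is even in $F$, is largest at $F=0$. This proves (14).

Before this work, exact masses were available for solvable wells, notably the straight parabola and the ring of Tan and Inkson [9]. For the flat strip, all subbands were known to increase with $|k|$ and to have positive curvature at $k=0$ [10], and a single flat wall can be treated through the zeros of Hermite functions [11]. The general convexity theorems that we know of concern nodeless states only. For $n=1$, the bound $m/m^*\ge\gamma$ follows from the work of Brascamp and Lieb [12], whose variance inequality is the model for (11), and (4) essentially follows from the convexity in $l$ of nodeless levels [13]. The matching of points with equal logarithmic derivative is borrowed from convolution proofs of the Brascamp-Lieb theorem [14]. What is new in (10) is that the matching passes smoothly through the nodes, and so reaches the modes $n=2$ to $7$ studied in Ref. [3]. Relations between neighboring $l$ have been used for the Neumann disk [15], and the chord argument leading to (14) follows Lavine's treatment of the energy gap [16].

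Some questions remain. We have proved (14) only for $n=1$. Equation (13) does not cover the flat ring, where (4) gives a single bottom but no numerical limit on the mass. Our rings also have no leads, disorder or interactions, and we have not identified the source of the peaks that (3) excludes. A measurement of the mass in a ring should aim at the change in level spacing from one $l$ to the next, which gives the curvature directly.

In conclusion, the parabolic law for mass enhancement is a sharp upper bound in every subband of every convex channel, and it holds at the band bottoms of convex rings up to an explicit curvature correction. In the lowest subband, the square well sets the limit at fixed width. Each subband of a hard-wall ring has one bottom and one focusing point, and the energy between the two is fixed by the bare mass.

---

[1] J. Larmor, Philos. Mag. **44**, 503 (1897).

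[2] Yu. V. Sharvin, Sov. Phys. JETP **21**, 655 (1965); V. S. Tsoi, JETP Lett. **19**, 70 (1974); H. van Houten *et al.*, Phys. Rev. B **39**, 8556 (1989).

[3] J. Liu, K. Ismail, K. Y. Lee, J. M. Hong and S. Washburn, "Electron focusing, mode spectroscopy and mass enhancement in small GaAs/AlGaAs rings," arXiv preprint (August 1992).

[4] K.-F. Berggren, G. Roos and H. van Houten, Phys. Rev. B **37**, 10118 (1988).

[5] Integrals of this type for Laguerre functions are due to L. Durand, SIAM J. Math. Anal. **9**, 76 (1978). The properties used here are verified in the text.

[6] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge, 1944), Sec. 7.3.

[7] W. E. Milne, Phys. Rev. **35**, 863 (1930).

[8] R. S. Ellis, J. L. Monroe and C. M. Newman, Commun. Math. Phys. **46**, 167 (1976).

[9] W.-C. Tan and J. C. Inkson, Phys. Rev. B **53**, 6947 (1996).

[10] V. A. Geiler and M. M. Senatorov, Sb. Math. **188**, 657 (1997); P. Briet, G. Raikov and E. Soccorsi, arXiv:0711.3842.

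[11] Á. Elbert and M. E. Muldoon, Proc. R. Soc. Edinburgh A **129**, 57 (1999).

[12] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[13] H. Grosse and A. Martin, *Particle Physics and the Schrödinger Equation* (Cambridge, 1997). For related ordering theorems in a magnetic field, see B. Baumgartner and R. Seiringer, arXiv:math-ph/0011031.

[14] A. Colesanti, Adv. Math. **194**, 105 (2005); P. Bryan, J. Clutterbuck and C. Rankin, arXiv:2605.01334.

[15] D. Saint-James, Phys. Lett. **15**, 13 (1965); B. Helffer and C. Léna, arXiv:2411.11721; C. Léna and M. Sundqvist, arXiv:2609.08774.

[16] R. Lavine, Proc. Am. Math. Soc. **121**, 815 (1994).
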